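\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\qbins}[2]{{\textstyle\genfrac{[}{]}{0pt}{}{#1}{#2}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Positive $q$-trinomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the alternating sums of $q$-trinomial coefficients that serve as
bounded Virasoro characters for the $\phi_{2,1}$, $\phi_{1,5}$ and
$\phi_{1,2}$ perturbations of the minimal models $M(p,p')$. Warnaar found
manifestly positive forms for the vacuum characters in the first two cases.
Apart from one exceptional pair of parameter values, we determine exactly
which sums in a five-parameter family have nonnegative coefficients, and
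express each of them as a generating function of paths. This covers all
characters for $\phi_{2,1}$ and $\phi_{1,5}$, and all characters with
$p\geq 3$ for $\phi_{1,2}$. Combining the result with Warnaar's connection
coefficients, we prove Bressoud's generalized Borwein conjecture, and its
extension by Berkovich and Dhar, for all $\alpha,\beta\in\frac12\Z$ except
$\alpha=\beta=\frac12$ and its dual.
\end{abstract}

\section{Introduction}
Let $(x)_n=(1-x)(1-xq)\cdots(1-xq^{n-1})$, and let $\qbins{n}{k}$ be
$(q)_n/((q)_k(q)_{n-k})$ for $0\leq k\leq n$ and zero otherwise.
Among the $q$-analogues of the coefficient of $x^n$ in $(x^{-1}+1+x)^L$
introduced by Andrews and Baxter~\cite{AB87}, the simplest is
\begin{equation}\label{t}
\qbin{L}{n}_2=\sum_{\substack{k,l,m\geq 0\\k+l+m=L,\;m-k=n}}
\frac{q^{km}(q)_L}{(q)_k(q)_l(q)_m}.
\end{equation}
It tends to $1/(q)_\infty$ as $L\to\infty$. Alternating sums of
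$q$-trinomials therefore give polynomial analogues of the Virasoro characters
\begin{equation*}
\chi^{(p,p')}_{r,s}(q)=\frac{1}{(q)_\infty}\sum_{j\in\Z}
\Bigl\{q^{j(pp'j+p'r-ps)}-q^{(pj+r)(p'j+s)}\Bigr\}
\end{equation*}
of the minimal model $M(p,p')$. Here $2\leq p<p'$ are coprime, $0<r<p$ and
$0<s<p'$.

To treat these analogues together, take integers $K,g,i,b,c$ with
$0<i,b<K$ and $b\equiv i\pmod 2$, and set
\begin{multline}\label{X}
X_L(b,c)=\sum_{j\in\Z}\biggl\{
q^{\frac12 j(gKj+Kc-gi)}\qbin{L}{Kj+\frac{b-i}{2}}_2\\
-q^{\frac12(gj+c)(Kj+i)}\qbin{L}{Kj+\frac{b+i}{2}}_2\biggr\}.
\end{multline}
Each of the following choices gives the limit $\chi^{(p,p')}_{r,s}$, and
each is associated with an integrable perturbation of $M(p,p')$
(see \cite{BMP98,WPSN94}):
\begin{equation}\label{three}
(K,g,i,c)=\begin{cases}
(2p,p',2r,s) & \text{for $\phi_{2,1}$, where $p'<2p$,}\\
(p',2p,s,2r) & \text{for $\phi_{1,5}$, where $p'>2p$,}\\
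(2p',p,2s,r) & \text{for $\phi_{1,2}$.}
\end{cases}
\end{equation}
We write $P\geq0$ if all coefficients of the Laurent polynomial $P$ in
$q^{1/2}$ are nonnegative. The basic problem is to find an expression for
\eqref{X} from which $X_L\geq 0$ is evident.

Berkovich, McCoy and Pearce~\cite{BMP98} conjectured such expressions for
the first two lines of \eqref{three}, in the vacuum case $|p'r-ps|=1$ with
$b=i$. Their expressions are ``fermionic'', that is, sums of products of
$q$-binomials. Warnaar~\cite{W99} computed the connection coefficients between
$q$-binomials and $q$-trinomials, and obtained fermionic forms for all these
vacuum polynomials from $q$-binomial identities. Up to $q\to1/q$ and a
power of $q$, the sums in his propositions~4.1--4.5 are instances of
\eqref{X} with $b=i$ and $|Kc-gi|=2$.

Some sums \eqref{X} are also known to count weighted paths. For unitary models
this comes from the dilute A lattice models~\cite{SS97,WPSN94}, and for
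$M(k,2k\pm1)$ from half-lattice paths~\cite{BMW17,JM07}. Feigin et
al.~\cite{FFJMT} gave a path formula for sums which, after $q\to 1/q$, are of
$\phi_{1,5}$ type, and related formulas were conjectured in~\cite{FPV18}.
The third line of \eqref{three} is the least understood. It contains the
E$_8$ identity of ref.~\cite{WP94} for $M(3,4)$, but I know of no positive
formula, or proof of positivity, for general $M(p,p')$. The method of
\cite{W99} does not supply one, because the relevant connection coefficients
are not positive; see \eqref{third}.

In this paper we treat the whole family \eqref{X}. Call the parameters
\emph{admissible} if
\begin{equation}\label{adm}
\begin{gathered}
2\leq g<K,\qquad 0\leq c\leq b,\qquad 0\leq g-c\leq K-b,\\
ci\ \text{ and }\ (g-c)(K-i)\ \text{ are even.}
\end{gathered}
\end{equation}
Our main result is that, \emph{provided $(g,c)\neq(2,1)$, one has
$X_L(b,c)\geq0$ for all $L$ if and only if the parameters are admissible,
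and $X_L(b,c)$ is then an explicit generating function of paths}
(theorems~\ref{thmpath} and~\ref{thmconv}). No coprimality, unitarity or vacuum
condition is imposed.

The connection coefficients can now be used in the direction from
$q$-trinomials to $q$-binomials, where they give new results. Consider
\begin{multline}\label{D}
D_{K,i}(N,M;\alpha,\beta)=\sum_{j\in\Z}\biggl\{
q^{j((\alpha+\beta)(Kj-i)+K\beta)}\qbin{M+N}{M-Kj}\\
-q^{((\alpha+\beta)j+\beta)(Kj+i)}\qbin{M+N}{M-Kj-i}\biggr\},
\end{multline}
where $\alpha,\beta\geq 0$, $1\leq\alpha+\beta\leq K-1$ and
$\beta-i\leq N-M\leq K-\alpha-i$. For integers $\alpha$ and $\beta$ this
counts partitions with prescribed hook differences~\cite{ABBBFV87}.
Berkovich and Dhar~\cite{BD24} conjectured that $D_{K,i}\geq 0$ whenever
$\alpha K,\beta K,\alpha i,\beta i$ are integers, the bounds on
$\alpha+\beta$ being strict if $(K,i)=(4,2)$. The case $K=2i$ is Bressoud's
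generalized Borwein conjecture~\cite{Bressoud96}. Borwein's original
conjecture was proved by Wang~\cite{Wang22}, and various infinite families
are settled in \cite{Berkovich20,Berkovich21,BD24,BW05,IKS99,W01,W03}. These
leave much open even when $\alpha,\beta\in\frac12\Z$. The doubling
transformations of \cite{W03}, for example, apply only if
$K/4\leq\alpha+\beta\leq 3K/4$. In theorem~\ref{thmB} we prove both conjectures
\emph{for all $\alpha,\beta\in\frac12\Z$ with $1<\alpha+\beta<K-1$ and all
permitted $N$ and $M$}.

Section~\ref{secrec} contains the recurrences and symmetries we need, and
section~\ref{secex} shows them at work in two small cases. The general
identities and their converse are proved in section~\ref{secid}, and
section~\ref{secB} deals with $q$-binomials. Standard formulas are
listed in the appendix.

\section{Recurrences and connection coefficients}\label{secrec}
We abbreviate \eqref{t} to $t_L(n)$, and let $u_L(n)$ be the same sum with
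$q^{km}$ replaced by $q^{km+l/2}$. Up to a power of $q$ this is another of the
$q$-trinomials of \cite{AB87}. Both are even functions of $n$, and
$t_0(n)=u_0(n)=\delta_{n,0}$. Put $v=q^{1/2}$. Summing over $l$ and $m$, and
then over $k$, by the $q$-binomial theorem \eqref{qbt} gives
\begin{equation}\label{gf}
\begin{split}
F(x,z)&:=\sum_{L,n}\frac{t_L(n)x^Lz^n}{(q)_L}
=\frac{(x^2)_\infty}{(x)_\infty(xz)_\infty(x/z)_\infty},\\
G(x,z)&:=\sum_{L,n}\frac{u_L(n)x^Lz^n}{(q)_L}
=\frac{(x^2)_\infty}{(vx)_\infty(xz)_\infty(x/z)_\infty}.
\end{split}
\end{equation}
Recurrences of the following kind go back to \cite{AB87}; see also
\cite{BMO96,FFJMT}. We include a short proof.

\begin{lemma}\label{lemrec}
For $L\geq1$ and $n\in\Z$,
\begin{align}
t_L(n)&=t_{L-1}(n-1)+v^{L+n-1}u_{L-1}(n)+q^{L+n}t_{L-1}(n+1),\label{r1}\\
t_L(n)&=v^{L-n}u_{L-1}(n-1)+t_{L-1}(n)+q^{L+n}t_{L-1}(n+1),\label{r2}\\
u_L(n)&=v^{L-n}t_{L-1}(n-1)+v^{2L-1}u_{L-1}(n)+v^{L+n}t_{L-1}(n+1),\label{r3}\\
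u_L(n)&=q^{L-n}u_{L-1}(n-1)+v^{L-n}t_{L-1}(n)+v^{L+n}t_{L-1}(n+1).\label{r4}
\end{align}
\end{lemma}

\begin{proof}
Multiply by $x^{L-1}z^n/(q)_{L-1}$ and sum. With $F=F(x,z)$ and $G=G(x,z)$,
the first three recurrences become
\begin{align*}
x^{-1}(F-F(qx,z))&=zF+G(vx,vz)+z^{-1}F(qx,qz),\\
x^{-1}(F-F(qx,z))&=zG(vx,z/v)+F+z^{-1}F(qx,qz),\\
x^{-1}(G-G(qx,z))&=zF(vx,z/v)+vG(qx,z)+z^{-1}F(vx,vz).
\end{align*}
From \eqref{gf} we read off
\begin{gather*}
\frac{F(qx,z)}{F}=\frac{(1-xz)(1-x/z)}{(1+x)(1-qx^2)},\qquad
\frac{F(qx,qz)}{F}=\frac{(1-xz)(1-qxz)}{(1+x)(1-qx^2)},\\
\frac{G(vx,v^{\pm1}z)}{F}=\frac{1-xz^{\pm1}}{1+x},\qquad
\frac{F(vx,v^{\pm1}z)}{G}=\frac{1-xz^{\pm1}}{1-x^2},\\
\frac{G(qx,z)}{G}=\frac{(1-xz)(1-x/z)}{(1-x^2)(1+vx)}.
\end{gather*}
After multiplication by $(1+x)(1-qx^2)/F$, both sides of the first two
equations equal $1+z+z^{-1}-(1+q)x-qx^2$. After multiplication by
$(1-x^2)(1+vx)/G$, both sides of the third equal $v+z+z^{-1}-2x-vx^2$.
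Finally, the first two terms on the right of \eqref{r3} and \eqref{r4} are
$v^{L-n}$ times those of \eqref{r1} and \eqref{r2}, respectively. Hence
\eqref{r4} follows from the other three.
\end{proof}

Now fix $K,g,i$. Let $\epsilon(a)$ be $1$ if $a\equiv0\pmod K$, $-1$ if
$a\equiv i\pmod K$ and $0$ otherwise, and define
\begin{equation*}
w_c(a)=\epsilon(a)\,q^{ga(a-i)/(2K)+ca/2}.
\end{equation*}
For arbitrary integers $b\equiv i\pmod 2$ and $c$, put $d=(b-i)/2$ and
\begin{equation*}
X_L(b,c)=\sum_{a\in\Z}w_c(a)\,t_L(a+d),\qquad
Y_L(b,c)=\sum_{a\in\Z}w_c(a)\,u_L(a+d).
\end{equation*}
The first sum is \eqref{X}. Let $Z$ stand for either $X$ or $Y$. Since
$Z_0(b,c)=w_c(-d)$, we have
\begin{equation}\label{init}
Z_0(b,c)=\delta_{b,i}\qquad\text{for }0<b<K.
\end{equation}
The relation $w_{-c}(i-a)=-q^{-ci/2}w_c(a)$ gives the \emph{reflection}
\begin{equation}\label{refl}
Z_L(-b,-c)=-q^{-ci/2}Z_L(b,c).
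\end{equation}
Also, $w_c(a)$ is unchanged by $(i,c,a)\to(K-i,g-c,-a)$. Therefore $Z_L(b,c)$
is unchanged by the \emph{mirror map}
\begin{equation}\label{mirror}
(i,b,c)\to(K-i,K-b,g-c).
\end{equation}
It follows that, whenever these polynomials are defined,
\begin{equation}\label{zero}
Z_L(0,0)=0\qquad\text{and}\qquad Z_L(K,g)=0.
\end{equation}

Set $n=a+d$ in lemma~\ref{lemrec}, multiply by $w_c(a)$ and sum over $a$. As
$v^aw_c(a)=w_{c+1}(a)$, we obtain the following, in which a prime indicates
the index $L-1$:
\begin{align}
X_L(b,c)&=X'(b-2,c)+v^{L+d-1}Y'(b,c+1)+q^{L+d}X'(b+2,c+2),\label{R1}\\
X_L(b,c)&=v^{L-d}Y'(b-2,c-1)+X'(b,c)+q^{L+d}X'(b+2,c+2),\label{R2}\\
Y_L(b,c)&=v^{L-d}X'(b-2,c-1)+v^{2L-1}Y'(b,c)\notag\\
&\hspace{45mm}+v^{L+d}X'(b+2,c+1),\label{R3}\\
Y_L(b,c)&=q^{L-d}Y'(b-2,c-2)+v^{L-d}X'(b,c-1)\notag\\
&\hspace{45mm}+v^{L+d}X'(b+2,c+1).\label{R4}
\end{align}
By \eqref{mirror}, each such recurrence has a \emph{mirror image}, obtained by
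negating $d$ and the shifts of $b$ and $c$. At $b=1$ two of the three terms
can cancel.

\begin{lemma}\label{lemodd}
For $i$ odd, $d=(1-i)/2$ and $L\geq 1$,
\begin{equation*}
X_L(1,0)=q^{L+d}X_{L-1}(3,2)\qquad\text{and}\qquad
Y_L(1,1)=v^{L+d}X_{L-1}(3,2).
\end{equation*}
\end{lemma}

\begin{proof}
Comparison of \eqref{R1} and \eqref{R2} at $(b,c)=(1,0)$ shows that
\begin{equation*}
S:=X'(-1,0)+v^{L+d-1}Y'(1,1)=v^{L-d}Y'(-1,-1)+X'(1,0).
\end{equation*}
By \eqref{refl} and $-d-i=d-1$, the last expression equals $-S$. Thus $S=0$.
The first two terms of \eqref{R1} at $(1,0)$ add up to $S$, and those of
\eqref{R3} at $(1,1)$ add up to $v^{L-d}S$.
\end{proof}

We end with two connection formulas. The first is lemma~2.1 of \cite{W99}
with $q$ replaced by $1/q$:
\begin{equation}\label{conn}
\qbin{2L}{L-n}=\sum_{k=0}^Lq^{L(L-k)}\qbin{L}{k}t_k(n).
\end{equation}
The second follows by taking the coefficient of $x^Lz^{2a}$ in $F(x,z)$:
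\begin{equation}\label{third}
t_L(2a)=\sum_{k}\gamma_{L-2k}\qbin{L}{2k}\qbin{2k}{k-a},\quad\text{where}\quad
\sum_{n\geq0}\frac{\gamma_nx^n}{(q)_n}=\frac{(x^2)_\infty}{(x)_\infty}.
\end{equation}
Formula \eqref{third} turns the bounded characters of \cite[section~4.1]{W99}
into the $\phi_{1,2}$ polynomials. However, $\gamma_3=-q+q^3+q^4$, so the
resulting expressions are not manifestly positive.

\section{Two simple examples}\label{secex}
First take $(K,g,i)=(5,4,2)$. The mirror images of \eqref{R2} and
lemma~\ref{lemodd}, together with $X_L(0,0)=0$, give
\begin{equation*}
X_L(2,2)=X_{L-1}(2,2)+v^LY_{L-1}(4,3),\qquad Y_L(4,3)=v^{L-1}X_{L-1}(2,2).
\end{equation*}
So $X_L=X_L(2,2)$ satisfies Schur's recurrence $X_L=X_{L-1}+q^{L-1}X_{L-2}$
with $X_0=X_1=1$, and we recover Andrews' identity~\cite{Andrews90}
\begin{equation*}
\sum_{j\in\Z}\biggl\{q^{j(10j+1)}\qbin{L}{5j}_2
-q^{(2j+1)(5j+2)}\qbin{L}{5j+2}_2\biggr\}=\sum_{n\geq0}q^{n^2}\qbin{L-n}{n}.
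\end{equation*}

Next take $(K,g,i)=(6,3,2)$. In terms of the Legendre symbol,
\begin{equation*}
X_L(2,1)=\sum_{j\in\Z}\Bigl(\frac{j+1}{3}\Bigr)q^{j^2}\qbin{L}{2j}_2 .
\end{equation*}
Here $c$ is odd. Recurrence \eqref{R1} would lead to $X_{L-1}(0,1)$, which in
general has coefficients of both signs. Recurrence \eqref{R2} leads instead to
$Y_{L-1}(0,0)$, which is zero. This is the observation that lets us handle odd
$c$ and odd $g-c$ in general. Using \eqref{R2}, the mirror image of
\eqref{R1}, and \eqref{R3}, we get the closed system
\begin{align*}
X_L(2,1)&=X_{L-1}(2,1)+q^LX_{L-1}(4,3),\\
X_L(4,3)&=q^{L-1}X_{L-1}(2,1)+v^{L-2}Y_{L-1}(4,2),\\
Y_L(4,2)&=v^{L-1}X_{L-1}(2,1)+v^{2L-1}Y_{L-1}(4,2),
\end{align*}
with initial values $1,0,0$. Hence $X_L(2,1)\geq0$, and by \eqref{conn},
\begin{equation*}
\sum_{j\in\Z}\Bigl(\frac{j+1}{3}\Bigr)q^{j^2}\qbin{2L}{L-2j}
=\sum_{k=0}^Lq^{L(L-k)}\qbin{L}{k}X_k(2,1)\geq0.
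\end{equation*}
The left side is $D_{6,2}(L,L;1,\frac12)$. Berkovich and Dhar~\cite{BD24}
gave it as the first example of their conjecture, supported by computer checks.

\section{$q$-Trinomial identities}\label{secid}

\subsection{Weighted paths}
In this subsection and the next the parameters are admissible and
$(g,c)\neq(2,1)$.

A \emph{height} is an integer $h\equiv i\pmod2$ with $0<h<K$. A \emph{step}
from the height $h'$ to the height $h$ is \emph{up} if $h=h'+2$, \emph{flat}
if $h=h'$ and \emph{down} if $h=h'-2$. Flat steps at the heights $1$ and $K-1$
are forbidden, and there are no other steps. Let $\mathcal P_L(i,b)$ be the
set of paths $\pi=(h_0,\dots,h_L)$ made of $L$ steps, with $h_0=i$ and $h_L=b$.

To define the weight of a path we attach a label to each of its heights. A
\emph{point} is a pair of integers $(h,m)$ with $h\equiv i\pmod 2$. It is
\emph{black} if $m\equiv c\pmod2$ and \emph{white} otherwise. Write $e=h-m$,
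and let $R$ be the rectangle
\begin{equation*}
0\leq m\leq g,\qquad 0\leq e\leq K-g.
\end{equation*}
A point is \emph{allowed} if it lies in $R$, has $0<h<K$ and, in case it is
white, has $0<m<g$. By \eqref{adm}, $(b,c)$ is an allowed black point.

Given an allowed point $(h,m)$ and a step from $h'$ to $h$, we define the
\emph{predecessor} $(h',m+\Delta)$ by the following table.
\begin{center}
\begin{tabular}{c|l|rrr}
& & \multicolumn{3}{c}{$\Delta$}\\
row & the point $(h,m)$ & up & flat & down\\ \hline
1 & black, $m\leq g-2$, $e\geq2$ & $0$ & $1$ & $2$\\
2 & black, $m\leq g-2$, $e=1$ & $-1$ & $0$ & $2$\\
3 & black, not in rows 1, 2, and $e\leq K-g-2$ & $-2$ & $-1$ & $0$\\
4 & black, not in rows 1, 2, and $e=K-g-1$ & $-2$ & $0$ & $1$\\
5 & white, $0<e<K-g$ & $-1$ & $0$ & $1$\\
6 & white, $e=0$ & $-2$ & $-1$ & $1$\\
7 & white, $e=K-g$ & $-1$ & $1$ & $2$
\end{tabular}
\end{center}
The \emph{energy} of this step, when it is taken at time $k$, is
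\begin{equation}\label{energy}
E_k=\tfrac12k|\Delta|+\tfrac14(h-i)\Delta+f,
\end{equation}
where $f=k-\frac12$ for a flat step between two white points, $f=-\frac12$ for
a flat step from a white predecessor to a black point, and $f=0$ otherwise.

From now on $Z_k(h,m)$ means $X_k(h,m)$ at black points and $Y_k(h,m)$ at
white points.

\begin{lemma}\label{lemclosed}
Every allowed point $(h,m)$ belongs to exactly one row of the table, and all
its predecessors are allowed. Moreover, for $k\geq1$,
\begin{equation}\label{step}
Z_k(h,m)=\sum q^{E_k}Z_{k-1}(h',m+\Delta),
\end{equation}
where the sum is over all steps ending at $h$.
\end{lemma}

\begin{proof}
A point of $R$ has $0<h<K$ unless it is $(0,0)$ or $(K,g)$, and at these two
corners $Z$ vanishes by \eqref{zero}, whatever their colour. Terms at the
corners may therefore be dropped from any recurrence. Note also that the
powers of $q$ in \eqref{R1}--\eqref{R4} and lemma~\ref{lemodd}, with $(L,b,c)$
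replaced by $(k,h,m)$, are exactly the $q^{E_k}$ of \eqref{energy}. We first
treat rows 1, 2, 5 and 6, listing points by their coordinates $[m,e]$.

\emph{Row 1.} Here $2\leq h\leq K-2$. Recurrence \eqref{R1} involves
$[m,e-2]$, $[m+1,e-1]$ and $[m+2,e]$, which all lie in $R$. Only the second is
white, and $0<m+1<g$.

\emph{Row 2.} If $m\geq1$ then $2\leq h\leq K-2$. Recurrence \eqref{R2}
involves $[m-1,0]$, $[m,1]$ and $[m+2,1]$, which all lie in $R$. Only the first
is white, and it is a corner or has $0<m-1<g$. If $m=0$ then $h=1$, so there is
no up or flat step. Lemma~\ref{lemodd} then gives \eqref{step}, the only point
involved being the black point $[2,1]$ of $R$.

\emph{Row 5.} Here $2\leq h\leq K-2$. Recurrence \eqref{R3} involves the given
point and the black points $[m-1,e-1]$ and $[m+1,e+1]$ of $R$.

\emph{Row 6.} If $m\geq2$ then $2\leq h\leq K-2$. Recurrence \eqref{R4}
involves $[m-2,0]$, $[m-1,1]$ and $[m+1,1]$, which all lie in $R$. Only the
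first is white, and it is a corner or has $0<m-2<g$. If $m=1$ then $h=1$, and
we use lemma~\ref{lemodd} as in row~2.

Now consider an allowed black point outside rows 1 and 2, so that $e=0$ or
$m\geq g-1$. We claim that
\begin{equation}\label{claim}
m\geq2\qquad\text{and}\qquad e\leq K-g-1.
\end{equation}
Suppose that $e=0$. The second inequality holds since $g<K$. Also $m=h\geq1$,
and $m=h=1$ would make $ci$ odd. Suppose next that $m\geq g-1$. Then $m\geq2$
unless $g=2$ and $m=1$, which would force the excluded case $(g,c)=(2,1)$. If
$e=K-g$ then $h<K$ forces $(h,m)=(K-1,g-1)$, which would make $(g-c)(K-i)$ odd.
This proves \eqref{claim}, and shows that the table is exhaustive.

The mirror map \eqref{mirror} preserves our hypotheses. It sends $[m,e]$ to
$[g-m,K-g-e]$, preserving colours and allowed points. By \eqref{claim} it takes
points of rows 3, 4 and 7 to points of rows 1, 2 and 6, respectively. It
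interchanges up and down steps and negates $\Delta$, in agreement with the
table. As it also negates $h-i$, it preserves \eqref{energy}. The remaining
three rows thus follow from those already treated.
\end{proof}

\subsection{The general identity}
For $\pi\in\mathcal P_L(i,b)$ put $m_L=c$ and, for $k=L,\dots,1$, let
$(h_{k-1},m_{k-1})$ be the predecessor of $(h_k,m_k)$ along the $k$th step.
Lemma~\ref{lemclosed} shows that this is well defined. Let
$E(\pi)=E_1+\dots+E_L$ be the total energy. Applying \eqref{step} $L$ times and
then \eqref{init}, we arrive at our main identity.

\begin{theorem}\label{thmpath}
Let $0<i,b<K$ and $b\equiv i\pmod2$. Suppose that \eqref{adm} holds and that
$(g,c)\neq(2,1)$. Then for all $L\geq0$,
\begin{multline*}
\sum_{\pi\in\mathcal P_L(i,b)}q^{E(\pi)}=\sum_{j\in\Z}\biggl\{
q^{\frac12 j(gKj+Kc-gi)}\qbin{L}{Kj+\frac{b-i}{2}}_2\\
-q^{\frac12(gj+c)(Kj+i)}\qbin{L}{Kj+\frac{b+i}{2}}_2\biggr\}.
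\end{multline*}
\end{theorem}

For instance, $(K,g,i,b,c)=(8,3,2,2,1)$ gives the $\phi_{1,2}$ vacuum
polynomial of $M(3,4)$. For $L=3$ the paths $2222$, $2422$, $2442$ and $2242$
have energies $0,2,3$ and $4$, and indeed $t_3(0)-qt_3(2)=1+q^2+q^3+q^4$.

In each line of \eqref{three} we have $2\leq g<K$ and $0<c<g$, and the parity
conditions hold. Admissibility then means that $c\leq b\leq c+K-g$, and this
interval contains an integer $b\equiv i\pmod 2$. The case $(g,c)=(2,1)$ occurs
only in the third line with $p=2$. We conclude as follows.

\begin{corollary}
Theorem~\ref{thmpath} gives a positive polynomial analogue of every character
$\chi^{(p,p')}_{r,s}$ for the perturbations $\phi_{2,1}$ $(p'<2p)$,
$\phi_{1,5}$ $(p'>2p)$ and $\phi_{1,2}$ $(p\geq3)$. In particular, for $p\geq3$
and every integer $n$ with $r\leq2n\leq r+2p'-p$,
\begin{equation*}
\sum_{j\in\Z}\biggl\{q^{j(pp'j+p'r-ps)}\qbin{L}{2p'j+n-s}_2
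-q^{(pj+r)(p'j+s)}\qbin{L}{2p'j+n+s}_2\biggr\}\geq0.
\end{equation*}
\end{corollary}

\subsection{The converse}
None of the conditions \eqref{adm} can be relaxed.

\begin{theorem}\label{thmconv}
Let $0<i,b<K$ and $b\equiv i\pmod2$, and let $g$ and $c$ be any integers. If
$X_L(b,c)\geq0$ for all $L\geq0$, then \eqref{adm} holds.
\end{theorem}

\begin{proof}
The summand of \eqref{t} is a monic polynomial of degree $(L^2-n^2-l^2)/2$
with nonnegative coefficients. So for $|n|\leq L$ the polynomial $t_L(n)$ has
degree at most $(L^2-n^2)/2$, and it is monic of this degree if $L-n$ is even.
Its constant term is $1$.

Put $d=(b-i)/2$, $L_1=(b+i)/2$, $L_2=K-L_1$ and $L_0=\max(L_1,L_2)$. Both $L_1$
and $L_2$ lie strictly between $|d|$ and $K-|d|$. Hence, for $L\leq L_0$,
\begin{equation}\label{short}
X_L(b,c)=t_L(d)-q^{ci/2}t_L(L_1)-q^{(g-c)(K-i)/2}t_L(L_2).
\end{equation}
Taking $L=L_1$ we see that $q^{ci/2}$ must occur in $t_{L_1}(d)$. Since
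$L_1^2-d^2=bi$, it follows that $ci$ is even and $0\leq c\leq b$. In the same
way $L=L_2$ and $L_2^2-d^2=(K-b)(K-i)$ show that $(g-c)(K-i)$ is even and
$0\leq g-c\leq K-b$. In particular $0\leq g\leq K$, and it remains to exclude
$g=0$, $g=K$ and $g=1$.

If $g=0$ then $c=0$, and \eqref{short} has constant term $-1$ for $L=L_0$.
If $g=K$ then $c=b$, so $i$, $b$ and $K$ are even and
$L_1\equiv L_2\equiv d\pmod2$. For $L=L_0$ the three terms of \eqref{short}
then have the same degree, and the leading coefficient is $-1$.

Finally let $g=1$, so that $c\in\{0,1\}$, and fix a real number $0<q<1$. Put
$\theta_m=\sum_aw_m(a)$. The symmetries of $w$ behind \eqref{refl} and
\eqref{mirror} show that $\theta_{-m}$ and $\theta_{2-m}$ are negative
multiples of $\theta_m$. Hence $\theta_{-1}=\theta_0=\theta_1=\theta_2=0$. By
\eqref{t},
\begin{equation}\label{series}
\sum_{L\geq0}\frac{X_L(b,c)x^L}{(q)_L}=\frac{\Theta(x)}{(x)_\infty},
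\end{equation}
where
\begin{equation*}
\Theta(x)=\sum_aw_c(a)J_{|a+d|}(x),\qquad
J_n(x)=\sum_{k\geq0}\frac{q^{k(k+n)}x^{2k+n}}{(q)_k(q)_{k+n}}.
\end{equation*}
The function $\Theta$ is entire, because $w_c(a)$ has Gaussian decay and
$|J_n(x)|\leq|x|^n(q)_\infty^{-2}\sum_kq^{k^2}|x|^{2k}$. By \eqref{durfee},
\begin{equation*}
(q)_\infty\Theta(1)=\theta_c=0,\qquad
(q)_\infty\Theta(v^{-1})=v^{-d}\theta_{c-1}+v^d\theta_{c+1}=0.
\end{equation*}
Thus \eqref{series} is holomorphic for $|x|<1/q$ and vanishes at the positive
point $x=v^{-1}$ of this disc. That is impossible, since its Taylor
coefficients are nonnegative and $X_{|d|}(b,c)=1$ by \eqref{short}.
\end{proof}

\section{The generalized Borwein conjecture}\label{secB}
We now return to $q$-binomials. For $n\geq0$ and $b\equiv n+i\pmod2$ define
\begin{equation*}
B_n(b,c)=\sum_{a\in\Z}w_c(a)\qbin{n}{\frac{n+i-b}{2}-a}.
\end{equation*}
This is the polynomial \eqref{D} with
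\begin{equation}\label{dict}
g=2(\alpha+\beta),\qquad c=2\beta,\qquad n=M+N,\qquad b=N-M+i.
\end{equation}
Since $\qbins{n}{k}=\qbins{n}{n-k}$, the properties \eqref{init}--\eqref{zero}
also hold for $Z=B$. For $n\geq 1$ the recurrences \eqref{pascal} give
\begin{align}
B_n(b,c)&=B_{n-1}(b-1,c)+v^{n+b-i}B_{n-1}(b+1,c+2),\label{B1}\\
B_n(b,c)&=v^{n-b+i}B_{n-1}(b-1,c-2)+B_{n-1}(b+1,c).\label{B2}
\end{align}
For integers $\alpha$ and $\beta$ such recurrences suffice to prove
positivity~\cite{ABBBFV87}. For half-integers we will see that they fail only
at $(b,c)=(1,1)$ and its mirror image. We treat that case first.

\begin{lemma}\label{lemcorner}
For $i$ even and $L\geq0$,
\begin{equation*}
B_{2L+1}(1,1)=\sum_{k=0}^Lq^{(L+1)(L-k)}\qbin{L}{k}X_k(2,1).
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{B2} and \eqref{refl},
\begin{align*}
B_{2L+2}(0,1)&=q^{L+1+i/2}B_{2L+1}(-1,-1)+B_{2L+1}(1,1)\\
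&=(1-q^{L+1})B_{2L+1}(1,1).
\end{align*}
In the mirror image of \eqref{R1} at $(b,c)=(0,1)$, the middle term is a
multiple of $Y_{k-1}(0,0)=0$. Hence, for $k\geq1$,
\begin{equation*}
X_k(0,1)=q^{k+i/2}X_{k-1}(-2,-1)+X_{k-1}(2,1)=(1-q^k)X_{k-1}(2,1),
\end{equation*}
while $X_0(0,1)=w_1(i/2)=0$. The connection formula \eqref{conn} gives
\begin{equation*}
B_{2L+2}(0,1)=\sum_{k=0}^{L+1}q^{(L+1)(L+1-k)}\qbin{L+1}{k}X_k(0,1).
\end{equation*}
Substitute the two preceding evaluations, use
$(1-q^k)\qbins{L+1}{k}=(1-q^{L+1})\qbins{L}{k-1}$, and replace $k$ by $k+1$.
\end{proof}

\begin{lemma}\label{lempos}
Let $i$ and $(g-1)(K-i)$ be even and let $3\leq g\leq2K-3$. If $K$ is odd,
assume that $g\neq K$. Then $B_{2L+1}(1,1)\geq0$ for all $L\geq0$.
\end{lemma}

\begin{proof}
If $g<K$ then $(b,c)=(2,1)$ satisfies \eqref{adm}, and the claim follows from
lemma~\ref{lemcorner} and theorem~\ref{thmpath}.

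By \eqref{dual}, replacing $q$ by $1/q$ in $B_n(b,c)$ has the same effect, up
to an overall power of $q$, as replacing $(g,c)$ by $(2K-g,2b-c)$. This reduces
the case $g>K$ to the previous one.

There remains $g=K$ with $K$ even, which we settle by a reflection argument in
the spirit of \cite{IKS99}. Write $i=2s$, and let $\varphi$ be the linear
functional on Laurent polynomials in $z$ given by $\varphi(z^y)=\epsilon(s-y)$.
Putting $a=s-y$ and using \eqref{jacobi}, we find
\begin{align*}
q^{\binom s2}B_{2L+1}(1,1)
&=\sum_{y\in\Z}\epsilon(s-y)q^{\binom y2}\qbin{2L+1}{L+y}\\
&=\varphi\Bigl((1+z)\prod_{k=1}^L\bigl(1+q^{2k}+q^k(z+z^{-1})\bigr)\Bigr).
\end{align*}
It is therefore enough to show that $f_m(y)=\varphi(z^y(z+z^{-1})^m)$ is
nonnegative for $y=0,1$ and $m\geq0$. The function $f_m$ is odd and has period
$K$, so it vanishes at $y=0$ and $y=K/2$. For $0<y<K/2$ we have
$f_0(y)=\delta_{y,s}$ and $f_m(y)=f_{m-1}(y-1)+f_{m-1}(y+1)$. By induction,
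$f_m(y)\geq0$ for $0\leq y\leq K/2$.
\end{proof}

\begin{theorem}\label{thmB}
Let $0<i<K$, and let $\alpha,\beta\in\frac12\Z$ be nonnegative and such that
$\beta i$ and $\alpha(K-i)$ are integers and $1<\alpha+\beta<K-1$. If $K$ is
odd, assume that $\alpha+\beta\neq K/2$. Then
\begin{equation*}
D_{K,i}(N,M;\alpha,\beta)\geq0
\end{equation*}
for all integers $N,M$ with $M+N\geq0$ and $\beta-i\leq N-M\leq K-\alpha-i$.
\end{theorem}

\begin{proof}
We use the notation \eqref{dict}, keep $K,i,g$ and the parity of $c$ fixed,
and argue by induction on $n$. Put $\beta'=b-\beta$ and $\alpha'=K-b-\alpha$.
The inequalities in the theorem say that $\alpha,\beta,\alpha',\beta'\geq0$,
that $\alpha+\beta>1$ and that $\alpha'+\beta'>1$. The last two sums depend
only on $K$ and $g$.

If $b=0$ then $c=0$, and if $b=K$ then $c=g$. In both cases $B_n(b,c)=0$. So let
$0<b<K$. The case $n=0$ is \eqref{init}, and we take $n\geq1$.

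If $\beta'\geq1$ and $\alpha\geq1$, both terms of \eqref{B1} satisfy the
hypotheses. If $\beta\geq1$ and $\alpha'\geq1$, both terms of \eqref{B2} do.
In either case we are done by induction. Otherwise one of $\beta',\alpha$ and
one of $\beta,\alpha'$ are at most $\frac12$. These cannot be $\alpha$ and
$\beta$, nor $\beta'$ and $\alpha'$. If they are $\beta'$ and $\beta$, then
$\beta+\beta'=b\geq1$ forces $(b,c)=(1,1)$. The integrality assumptions then
say that $i$ and $(g-1)(K-i)$ are even, so $n$ is odd and lemma~\ref{lempos}
applies. If they are $\alpha$ and $\alpha'$, then $(b,c)=(K-1,g-1)$, and the
mirror map \eqref{mirror} reduces this to the previous case.
\end{proof}

Under the hypotheses of Berkovich and Dhar, $K$ and $i$ are even as soon as
$\alpha$ or $\beta$ lies in $\frac12+\Z$, so the condition for odd $K$ plays no
role. For $K=2i$ we obtain the following part of Bressoud's conjecture, stated
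in his normalization.

\begin{corollary}
Let $K$ be a positive integer and let $N,M,2\alpha,2\beta,\alpha K,\beta K$ be
nonnegative integers such that $1<\alpha+\beta<2K-1$ and
$\beta-K\leq N-M\leq K-\alpha$. Then
\begin{equation*}
\sum_{j\in\Z}(-1)^jq^{\frac12Kj((\alpha+\beta)j+\alpha-\beta)}
\qbin{M+N}{N-Kj}\geq0.
\end{equation*}
\end{corollary}

For odd $K$, theorem~\ref{thmB} includes half-integral cases that lie outside
both conjectures. The condition $\alpha+\beta\neq K/2$ cannot simply be omitted
there, since $D_{3,2}(2,2;1,\frac12)=1-q+q^2$.

Three questions remain open. The first is the case $(g,c)=(2,1)$, where the
rectangle $R$ is too narrow for our recurrences. It corresponds to the
$\phi_{1,2}$ perturbation of $M(2,p')$ and to $\alpha=\beta=\frac12$. Together
with its image under $q\to1/q$, it is the only case of the two conjectures with
$\alpha,\beta\in\frac12\Z$ that is covered neither by theorem~\ref{thmB} nor by
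\cite{ABBBFV87}. Positivity fails for $K=4$, where $X_2(2,1)=1-q+q^2$, and I
have not decided it for general even $K\geq6$. Second, our positive expressions
are sums over paths, and I do not know a fermionic form for the general
$\phi_{1,2}$ polynomial. Third, the method uses shifts by $q^{a/2}$ only, and
does not reach the general case of Bressoud's conjecture, in which $\alpha$ and
$\beta$ may have larger denominators.

\appendix
\section{Some $q$-series formulas}
The following are standard, see \cite{GR90}. We use the recurrences
\begin{equation}\label{pascal}
\qbin nk=\qbin{n-1}{k}+q^{n-k}\qbin{n-1}{k-1}
=q^k\qbin{n-1}{k}+\qbin{n-1}{k-1},
\end{equation}
valid for $n\geq1$ and $k\in\Z$, the duality
\begin{equation}\label{dual}
\qbin nk_{1/q}=q^{-k(n-k)}\qbin nk_q,
\end{equation}
the $q$-binomial theorem
\begin{equation}\label{qbt}
\sum_{k\geq0}\frac{(y)_kx^k}{(q)_k}=\frac{(xy)_\infty}{(x)_\infty},
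\end{equation}
and the finite triple product identity
\begin{equation}\label{jacobi}
\sum_{y\in\Z}z^yq^{\binom y2}\qbin{2L+1}{L+y}=(-z)_{L+1}(-q/z)_L.
\end{equation}
Finally, for $n\geq0$,
\begin{equation}\label{durfee}
\sum_{k\geq0}\frac{q^{k(k+n)}}{(q)_k(q)_{k+n}}=\frac1{(q)_\infty},\qquad
\sum_{k\geq0}\frac{q^{k(k+n-1)}}{(q)_k(q)_{k+n}}=\frac{1+q^n}{(q)_\infty}.
\end{equation}
The first is the Durfee rectangle identity. The second follows from it on
inserting $1=q^k+(1-q^k)$ in the summand.

\end{document}
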